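\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{thm-restate}
\usepackage{algorithm}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}
\DeclareMathOperator{\defect}{def}

\title{Deterministic Computation of Welzl Orders\\ by Greedy Partition Refinement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Welzl order arranges the $n$ elements of a set system $\cS$ so that every set separates only a few pairs of consecutive elements. Dreier and Kuske showed that if the primal and dual shatter functions are linear with constant $c$, then an order with $\Oh(c^5\log^2 c\,\log n)$ crossings can be found in expected time $\Oh(\|\cS\|\log\|\cS\|)$, where $\|\cS\|$ is the input size. Their proof draws and repairs a random sample, and it relies on one-inclusion graphs and $\varepsilon$-nets.

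We give a short proof that uses no probability and no outside result. The algorithm scans the sets once per iteration and refines a partition by every set that is far from a union of parts. Its analysis rests on one inequality for square roots. It is deterministic, needs only the dual shatter function, and achieves $32c^2\log n$ crossings within the same time bound. A variant runs in linear time and handles all polynomial dual shatter functions.
\end{abstract}

\section{Introduction}

Orders with few crossings originate in Welzl's work on range searching~\cite{Wel88} and are now also a standard tool in algorithmic graph theory. Let $\cS=(U,\cF)$ be a finite set system. A set $X\in\cF$ \emph{crosses} a pair of elements if it contains exactly one of them. The \emph{crossing number of $X$} in a total order is the number of consecutive pairs that it crosses, and the \emph{crossing number of the order} is the largest of these numbers over $X\in\cF$. Orders for which it is small are known as \emph{Welzl orders}.

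How small it can be depends on the shatter functions of $\cS$. The \emph{primal shatter function} $\pi_\cF(t)$ is the largest number of distinct intersections that the members of $\cF$ have with a set of at most $t$ elements. The \emph{dual shatter function} $\pi^*_\cF(t)$ is the largest number of nonempty cells in the Venn diagram that at most $t$ members of $\cF$ form on $U$.

\begin{theorem}[\cite{Wel88,CW89,Wel92}]\label{thm:welzl}
If $\pi^*_\cF(t)=\Oh(t^d)$, then some order on $U$ has crossing number $\Oh(\log^2|U|)$ when $d=1$, and $\Oh(|U|^{1-1/d}\log|U|)$ when $d>1$.
\end{theorem}

We are interested in finding such orders quickly. The input lists the elements of every set, so its size is $\|\cS\|=|U|+\sum_{X\in\cF}|X|$. We assume $|U|\ge2$ throughout, since otherwise there is nothing to order.

\paragraph*{Prior work}
The original proof of Theorem~\ref{thm:welzl} reweights the sets iteratively and takes polynomial time. Together with Haussler's packing lemma~\cite{Hau95}, it saves a logarithmic factor in both bounds. Faster algorithms were obtained through linear programming~\cite{HP09} and sampling~\cite{CM21}. Most recently, Csik\'os and Mustafa~\cite{CM26} reached $\widetilde\Oh(|U|^{1-1/d})$ crossings in expected time $\widetilde\Oh(|U|^2+|U||\cF|)$. For linear shatter functions, Dreier and Kuske obtained a runtime that is near-linear in $\|\cS\|$.

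\begin{theorem}[{\cite[Theorems 1.2 and 1.3]{DK26}}]\label{thm:dk}
Suppose that $\pi_\cF(t)\le ct$ and $\pi^*_\cF(t)\le ct$ for all $t\ge1$. Given $\cS$ and $c$, randomized algorithms find an order on $U$ with crossing number
\begin{enumerate}
\item[(a)] at most $12c^2\log^2|U|$, with probability $2/3$ and in time $\Oh(\|\cS\|\log\|\cS\|)$, if $c\ge1$;
\item[(b)] $\Oh(c^5\log^2c\,\log|U|)$, in expected time $\Oh(\|\cS\|\log\|\cS\|)$, if $c\ge2$.
\end{enumerate}
\end{theorem}

As they note, a lower bound for cographs~\cite{CG14} shows that the dependence on $|U|$ in~(b) is optimal. Their algorithm groups the sets by their intersections with a sample of elements, and then groups the elements using one set from each group. For~(b), which builds on~\cite{BDPST26}, the sample is made in three steps. A uniform sample is redrawn until few sets are exceptional, which is analyzed through a VC-dimension bound and an orientation of a one-inclusion graph. The exceptional sets are then separated from each other. Finally they are repaired by further random trials, which are analyzed with the $\varepsilon$-net theorem~\cite{HW87}.

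\paragraph*{Our contribution}
We show that the sample is unnecessary, and so is the grouping of the sets. A greedy rule partitions the elements directly and gives a stronger statement.

\begin{restatable}{theorem}{mainresult}\label{thm:main}
Let $c\ge1$, and let $\cS=(U,\cF)$ satisfy $\pi^*_\cF(t)\le ct$ for all $t\ge1$. Given $\cS$ and $c$, a deterministic algorithm finds an order on $U$ with crossing number at most $32c^2\log|U|$ in time $\Oh(\|\cS\|\log|U|)$. The constant in the runtime does not depend on $c$.
\end{restatable}

This contains both parts of Theorem~\ref{thm:dk}. Part~(b) is immediate. For part~(a), we have $32\log|U|\le12\log^2|U|$ when $|U|\ge8$, while for $|U|\le7$ every order has at most $6\le12c^2\log^2|U|$ crossings.

The idea is as follows. Start with the partition that has a single part, and look at each set once. If the set differs from every union of parts in more than $16c^2$ elements, split the parts along it. Each such step raises the sum of the square roots of the part sizes by more than $2c$, and this sum never exceeds $|U|$. So at most $|U|/(2c)$ sets are used, and they create at most $|U|/2$ parts. Now order one element of each part recursively, and put the other elements back behind it. This costs each set at most $32c^2$ crossings.

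Several ingredients are borrowed, although we prove everything we use. The outer loop of contracting and reinserting follows~\cite{DK26} and goes back to~\cite{Wel88,CW89}. Refining a partition while a bounded potential grows is the pattern of regularity lemmas~\cite{Sze78,FK99}. Charging a split to its smaller side is classical in partition refinement~\cite{Hop71,PT87}. The closest construction we know is that of Csik\'os and Mustafa~\cite{CM26}, who also refine a Venn diagram one set at a time and count its cells with $\pi^*_\cF$. They draw these sets at random according to multiplicative weights, and for $d=1$ their crossing bound is a product of two logarithms. To our knowledge, the threshold rule and its analysis are new.

Sections~\ref{sec:prelims} and~\ref{sec:algorithm} contain the entire proof of Theorem~\ref{thm:main}. Section~\ref{sec:refined} is a supplement in which two small changes give the following extension.

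\begin{theorem}\label{thm:refined}
Let $c\ge2$ and $d\ge1$, and let $\cS=(U,\cF)$ satisfy $\pi^*_\cF(t)\le ct^d$ for all $t\ge1$. Given $\cS$, $c$ and $d$, a deterministic algorithm finds in time $\Oh(\|\cS\|)$ an order on $U$ with crossing number $\Oh(c\log c\,\log|U|)$ if $d=1$, and $\Oh_{c,d}(|U|^{1-1/d}\log|U|)$ if $d>1$.
\end{theorem}

\paragraph*{Applications in structural graph theory}
The closed neighborhoods of a graph $G$ with $n$ vertices and $m$ edges form a set system of size $\Oh(n+m)$. Since adjacency is symmetric, its two shatter functions coincide. They are called the \emph{neighborhood complexity} $\pi_G$ of $G$. Theorem~\ref{thm:main} thus specializes as follows.

\begin{corollary}\label{cor:graph}
Given $c\ge1$ and a graph $G$ with $\pi_G(t)\le ct$ for all $t\ge1$, a deterministic algorithm finds in time $\Oh((n+m)\log n)$ a vertex order in which every closed neighborhood has crossing number at most $32c^2\log n$.
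\end{corollary}

Dreier and Kuske~\cite{DK26} use such orders to build neighborhood covers and to speed up first-order model checking. Corollary~\ref{cor:graph} can replace their randomized subroutine in both applications.

\section{Preliminaries}\label{sec:prelims}

Throughout, $\log$ is the binary logarithm. Runtimes refer to the word RAM, with $U=\{1,\dots,|U|\}$. We count crossings also in orders on subsets of $U$, with the same definition. Parts of a partition are nonempty, and a set of \emph{representatives} consists of one element from each part.

\paragraph*{Partitions and defects}
Let $\cP$ be a partition of a set $A\subseteq U$ and let $X\in\cF$. To \emph{refine $\cP$ by $X$} is to replace every part $P$ by $P\cap X$ and $P\setminus X$, discarding empty sets. If we start from $\{A\}$ and refine by $t\ge1$ sets, the resulting parts are the nonempty intersections of $A$ with the cells of their Venn diagram. There are therefore at most $\pi^*_\cF(t)$ of them.

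The \emph{defect}\footnote{Sylvester, Zamaraev and Zhukovskii~\cite{SZZ26} use this word for a closely related notion, which they control with the packing lemma.} of $X$ in $\cP$ is
\[
  \defect_\cP(X)=\sum_{P\in\cP}\min\bigl(|P\cap X|,\,|P\setminus X|\bigr).
\]

\begin{lemma}\label{lem:monotone}
Refining a partition by $X$ makes the defect of $X$ zero and does not increase the defect of any set.
\end{lemma}
\begin{proof}
Every new part is contained in $X$ or disjoint from it, which gives the first claim. The second follows by applying $\min(a,b)+\min(a',b')\le\min(a+a',b+b')$ to the two pieces of each old part.
\end{proof}

\paragraph*{Relation between defects and Welzl orders}
If all defects are small, it is enough to order the representatives. The next lemma takes the place of the twin and near-twin lemmas in~\cite[Section~2]{DK26}.

\begin{lemma}\label{lem:expand}
Let $\cP$ be a partition of $A$, and take any order on a set of representatives. Extend it to $A$ by inserting, directly after each representative, the other elements of its part. This increases the crossing number of each $X\in\cF$ by at most $2\defect_\cP(X)$.
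\end{lemma}
\begin{proof}
Let $\delta(u,v)=|\mathbf 1_X(u)-\mathbf 1_X(v)|$, which is $1$ if $X$ crosses the pair $u,v$ and $0$ otherwise. We insert the parts one at a time. Let $P=\{u_1,\dots,u_s\}$ be listed in its new order, with representative $u_1$, and let $v$ be the successor of $u_1$ before the insertion. The crossing number of $X$ grows by
\[
  \sum_{i<s}\delta(u_i,u_{i+1})+\delta(u_s,v)-\delta(u_1,v)
  \;\le\;\sum_{i<s}\delta(u_i,u_{i+1})+\delta(u_s,u_1),
\]
by the triangle inequality. If $u_1$ has no successor, the terms with $v$ are absent and the same bound holds. Every nonzero term on the right involves one element of $P\cap X$ and one of $P\setminus X$, and every element occurs in at most two terms. The right side is therefore at most $2\min(|P\cap X|,|P\setminus X|)$. Summing over all parts proves the lemma.
\end{proof}

\section{Introducing the algorithm}\label{sec:algorithm}

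We recall the statement to be proved. The procedure behind it is Algorithm~\ref{alg:main}.

\mainresult*

\begin{algorithm}[htbp]
\caption{The algorithm of Theorem~\ref{thm:main}.}\label{alg:main}
\smallskip
\textbf{Input.} A number $c\ge1$ and a set system $(U,\cF)$ with $\pi^*_\cF(t)\le ct$ for all $t\ge1$.

\textbf{Output.} An order on $U$.
\begin{enumerate}
\item \textbf{Initialization.} Set $A\gets U$.
\item \textbf{Main loop.} While $|A|\ge2$:
  \begin{enumerate}
  \item \textbf{Partitioning.} Set $\cP\gets\{A\}$. Go through the sets $X\in\cF$ once, in any order. Whenever $\defect_\cP(X)>16c^2$, refine $\cP$ by $X$.
  \item \textbf{Contraction.} Choose any set $A'$ of representatives of $\cP$, store $(\cP,A')$, and set $A\gets A'$.
  \end{enumerate}
\item \textbf{Reconstruction.} Begin with the order on the one remaining element. For each stored pair $(\cP,A')$, from last to first, insert directly after each representative the other elements of its part. Return the result.
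\end{enumerate}
\end{algorithm}

The theorem follows from three lemmas, one in each of the subsections below.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:halving}, each iteration at least halves $A$, so there are at most $\log|U|$ iterations. Each of them costs time $\Oh(\|\cS\|)$ by Lemma~\ref{lem:runtime} and contributes at most $32c^2$ crossings per set by Lemma~\ref{lem:crossing}.
\end{proof}

\subsection{Bounding the number of iterations}

This is the main step, and the only one that uses the shatter function.

\begin{lemma}\label{lem:halving}
Every partitioning step ends with $|\cP|\le|A|/2$.
\end{lemma}
\begin{proof}
Consider the potential
\[
  \Phi(\cP)=\sum_{P\in\cP}\sqrt{|P|},
\]
which always lies between $0$ and $|A|$. For $0\le x\le y$ we have $\bigl(\tfrac12\sqrt x+\sqrt y\bigr)^2\ge\sqrt{xy}+y\ge x+y$, and hence
\begin{equation}\label{eq:sqrt}
  \sqrt x+\sqrt y-\sqrt{x+y}\;\ge\;\tfrac12\sqrt x .
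\end{equation}
Suppose that the algorithm refines $\cP$ by $X$, and write $x_P=\min(|P\cap X|,|P\setminus X|)$ for $P\in\cP$. By~\eqref{eq:sqrt}, the potential grows by at least
\[
  \frac12\sum_{P\in\cP}\sqrt{x_P}
  \;\ge\;\frac12\sqrt{\sum_{P\in\cP}x_P}
  \;=\;\frac12\sqrt{\defect_\cP(X)}
  \;>\;2c .
\]
The number $t$ of refinements is therefore at most $|A|/(2c)$. If $t\ge1$, the final partition has at most $\pi^*_\cF(t)\le ct\le|A|/2$ parts. If $t=0$, it has one part, and $1\le|A|/2$.
\end{proof}

\subsection{Runtime analysis}

We use the usual data structure for partition refinement~\cite{PT87}.

\begin{lemma}\label{lem:runtime}
The partitioning step handles each set $X$ in time $\Oh(1+|X|)$. An iteration, together with its step of the reconstruction, takes time $\Oh(\|\cS\|)$.
\end{lemma}
\begin{proof}
Every element of $A$ stores the index of its part, and the other elements of $U$ are marked as absent. Every part stores its size and a counter, initially zero. One scan of $X$ lists the parts $P$ that meet $X$ and computes $|P\cap X|$ in their counters. The other parts contribute nothing to the defect, so this determines $\defect_\cP(X)$. To refine, we create a new index for each listed part with $|P\cap X|<|P|$, move the elements of $P\cap X$ to it in a second scan of $X$, and update the sizes. In either case we then reset the counters of the listed parts. All this takes time $\Oh(1+|X|)$.

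At most one set is empty, so these costs add up to $\Oh(\|\cS\|)$. Initializing the partition, collecting its final parts by index, choosing representatives, and later expanding them each take time $\Oh(|U|)$.
\end{proof}

\subsection{Bounding the crossing number}

\begin{lemma}\label{lem:crossing}
If the main loop runs $r$ times, the returned order has crossing number at most $32c^2r$.
\end{lemma}
\begin{proof}
Fix $X\in\cF$ and an iteration. Just after the partitioning step has handled $X$, its defect is at most $16c^2$: either it was that small already, or it has just become zero. By Lemma~\ref{lem:monotone}, the bound still holds in the stored partition. The reconstruction starts from an order without crossings, and by Lemma~\ref{lem:expand} each of its $r$ steps adds at most $2\cdot16c^2$ crossings for $X$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}, and with it the new proof of Theorem~\ref{thm:dk}.

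\section{Refined potential and linear runtime}\label{sec:refined}

We now prove the supplementary Theorem~\ref{thm:refined}, so assume $\pi^*_\cF(t)\le ct^d$ with $c\ge2$ and $d\ge1$. A logarithmic potential permits a smaller threshold, and postponing the elements that lie in many sets removes the logarithm from the runtime.

\subsection{Choice of the threshold}

\begin{lemma}\label{lem:refined}
Let $L\subseteq U$ have size $\ell\ge2$, let $q=8c\,\ell^{1-1/d}$, and let $k\ge2q\ln q$. If the partitioning step is run on $L$ with threshold $k$ in place of $16c^2$, it produces at most $\ell/2$ parts.
\end{lemma}
\begin{proof}
Give each element in a part of size $s$ the weight $w(s)=\ln(1+k/s)$. The total weight lies between $0$ and $\ell\ln(1+k)$, and refining decreases no weight. Consider a refinement by a set of defect $D>k$. If a part splits into pieces of sizes $1\le x\le y$, then $x\le D$, and each element of the piece of size $x$ gains at least
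\[
  w(x)-w(2x)=\ln\frac{2x+2k}{2x+k}\;\ge\;\frac{k}{2x+2k}\;\ge\;\frac{k}{4D},
\]
where we used $\ln z\ge1-1/z$. Over all parts there are $D$ such elements, so the total weight grows by at least $k/4$.

The function $\ln(1+k)/k$ is decreasing, and $1+2q\ln q\le q^2$ since $q\ge8$. Hence $\ln(1+k)/k\le1/q$, and the number $t$ of refinements satisfies
\[
  t\le\frac{4\ell\ln(1+k)}{k}\le\frac{4\ell}{q}=\frac{\ell^{1/d}}{2c}.
\]
There are thus at most $\max(1,ct^d)\le\ell/2$ parts.
\end{proof}

\subsection{Substitution in the algorithm}

Let $\deg(u)$ be the number of sets that contain $u$. We change only the partitioning step of Algorithm~\ref{alg:main}. Let $L$ consist of $\lfloor|A|/2\rfloor+1$ elements of $A$ of smallest degree. Partition $L$ as in Lemma~\ref{lem:refined}, with any integer threshold $k$ between $2q\ln q$ and $4q\ln q$, and make every element of $A\setminus L$ a part of its own.

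\begin{proof}[Proof of Theorem~\ref{thm:refined}]
Let $n=|U|$, and let $n=a_1>a_2>\dots>a_{r+1}=1$ be the successive sizes of $A$. By Lemma~\ref{lem:refined}, iteration $i$ removes at least $|L|/2\ge a_i/4$ elements, so $a_{i+1}\le\frac34a_i$ and $r=\Oh(\log n)$.

Singleton parts contribute no defect. As in Lemma~\ref{lem:crossing}, the crossing number is therefore at most twice the sum of the $r$ thresholds. For $d=1$, each threshold is $\Oh(c\log c)$. For $d>1$, the $i$th threshold is $\Oh_c(a_i^{1-1/d}\log n)$, and these bounds decrease geometrically. This gives both crossing bounds.

For the runtime, we first list for every element the sets containing it, and we bucket sort $U$ by degree. This takes time $\Oh(\|\cS\|)$, and $A$ stays sorted as elements are deleted. In each iteration, the lists of the elements of $L$ give all nonempty intersections $X\cap L$. We run the partitioning step on these intersections only, since sets disjoint from $L$ have defect zero. With the data structure of Lemma~\ref{lem:runtime}, iteration $i$ and its reconstruction step take time $\Oh\bigl(a_i+\sum_{u\in L}\deg(u)\bigr)$.

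Let $g_1\ge\dots\ge g_n$ be the numbers $1+\deg(u)$ for $u\in U$; their sum is $\|\cS\|$. For $u\in L$, the $\lceil a_i/2\rceil$ elements of $(A\setminus L)\cup\{u\}$ all have degree at least $\deg(u)$, so $1+\deg(u)\le g_{\lceil a_i/2\rceil}$. Iteration $i$ thus costs $\Oh(a_i\,g_{\lceil a_i/2\rceil})$. Summing as in Cauchy's condensation test,
\[
  \sum_{i=1}^r a_i\,g_{\lceil a_i/2\rceil}
  \;\le\;4\sum_{i=1}^r(a_i-a_{i+1})\,g_{\lceil a_i/2\rceil}
  \;\le\;4\sum_{j=1}^n g_{\lceil j/2\rceil}
  \;\le\;8\|\cS\|.\qedhere
\]
\end{proof}

\paragraph*{Use of generative AI}
The algorithm, proofs and text of this paper were produced by an AI system.

\end{document}
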